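\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{d}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Gsf}{\mathsf G}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Psf}{\mathsf P}
\newcommand{\Usf}{\mathsf U}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of orbital counting]{A short proof of orbital counting for relatively Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
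We give a short proof of the orbital counting and equidistribution theorems of Canary, Zhang, Zhu and Zimmer, for relatively Anosov groups and more generally for transverse groups with finite BMS measure. The orbit count is read off from the correlation of two explicit functions on the flow space. The proof needs no equidistribution of periods, no localization in the limit set, and no estimate near the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

The Anosov groups of Labourie \cite{Lab} and the relatively Anosov groups of Kapovich and Leeb \cite{KL} carry the notions of convex cocompactness and geometric finiteness over to a semisimple Lie group $\Gsf$ of any rank. Each notion depends on a set $\theta$ of simple roots. The displacement of an element $\gamma$ is then a vector $\kappa_\theta(\gamma)$ in the $\theta$-Cartan subspace $\mfa_\theta$, and each linear functional on $\mfa_\theta$ gives rise to a counting problem. Canary, Zhang, Zhu and Zimmer solved this problem for relatively Anosov groups, extending a theorem of Sambarino \cite{Sam}. All groups in this paper are non-elementary, and definitions are collected in Section~\ref{sec:background}.

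\begin{theorem}[{\cite[Thm.\ 1.1]{CZZZ}}]\label{thm:counting}
Let $\Gamma\subset\Gsf$ be relatively $\Psf_\theta$-Anosov, and let $\phi\in\mfa_\theta^*$ be a functional whose critical exponent $\delta$ is finite. Then, for some $C>0$,
\[
\#\{\gamma\in\Gamma:\phi(\kappa_\theta(\gamma))\le R\}\sim Ce^{\delta R}\qquad\text{as }R\to+\infty.
\]
\end{theorem}

They also found the joint distribution of the Cartan flags $U_\theta(\gamma^{-1})$ and $U_\theta(\gamma)$ in the flag manifold $\Fc_\theta$. Let $\mu$ and $\bar\mu$ be the Patterson--Sullivan measures of $\phi$ and of the opposite functional $\bar\phi$, and let $\norm m$ be the total mass of the Bowen--Margulis--Sullivan (BMS) measure $m$ built from them. We write $\Dc_x$ for the unit mass at $x$.

\begin{theorem}[{\cite[Thm.\ 1.2]{CZZZ}}]\label{thm:equi}
Under the hypotheses of Theorem~\ref{thm:counting}, the measures
\begin{equation}\label{eq:nu}
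\nu_R:=\delta e^{-\delta R}\sum_{\substack{\gamma\in\Gamma\\ \phi(\kappa_\theta(\gamma))\le R}}\Dc_{U_\theta(\gamma^{-1})}\otimes\Dc_{U_\theta(\gamma)}
\end{equation}
converge to $\frac1{\norm m}\bar\mu\otimes\mu$ as $R\to+\infty$, when tested against any continuous function on $\Fc_\theta^2$.
\end{theorem}

Comparing total masses yields Theorem~\ref{thm:counting}, with $C=1/(\delta\norm m)$.

\medskip

We give a simpler proof of both theorems. It also covers the most general form in which they appear in \cite{CZZZ}, namely for transverse groups with finite BMS measure (Theorem~\ref{thm:general} below).

The original proof starts from the equidistribution of fixed points of loxodromic elements, which Blayac, Canary, Zhu and Zimmer \cite[Thm.\ 6.1]{BCZZ} deduced from the mixing of $m$. It passes from Jordan to Cartan projections using Tits representations and a partition of unity. This step breaks down near the diagonal of $\Fc_\theta^2$, where a separate covering argument is required.

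We keep the mixing theorem and dispense with everything built on top of it, including \cite[Thm.\ 6.1]{BCZZ}. We write down two functions on the flow space whose correlation unfolds into a sum over $\Gamma$ in which the Radon--Nikodym derivatives and Gromov products cancel exactly. The resulting weight of $\gamma$ is asymptotic to a function of $U_\theta(\gamma^{-1})$ times a function of $U_\theta(\gamma)$, and both functions can be prescribed on the whole limit set. The two Cartan flags are never compared with each other, so the diagonal plays no role.

\medskip\noindent
{\bf Historical remarks:}
The idea of counting orbit points by unfolding a correlation and applying mixing is due to Margulis \cite{Mar}; see also Eskin--McMullen \cite{EM}. Roblin \cite[Thm.\ 4.1.1]{Rob} used it to prove the CAT$(-1)$ version of Theorem~\ref{thm:equi}. His proof first gives upper and lower bounds for small subsets of the boundary and then globalizes them, and Link \cite{Link} follows the same plan for rank one groups acting on Hadamard spaces. Our argument is a version of the Margulis--Roblin method that is global from the start. The way we normalize our test functions is similar to a device of Parkkonen--Paulin \cite{PP}.

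In higher rank, the work closest in method is that of Edwards--Lee--Oh \cite{ELO}. They compare BMS correlations with smoothed counting sums, and obtain local limit theorems and counting in Euclidean balls and tubes, with equidistribution of the Cartan flags. A version of Proposition~\ref{prop:single}(1) with bounded error appears in \cite[Sec.\ 3]{ELO}. Their theorems concern Zariski dense groups and assume local mixing for the action of $\mfa_\theta$, and neither hypothesis is made here. The mixing theorem that we use is due to Blayac--Canary--Zhu--Zimmer \cite{BCZZ} and Kim--Oh \cite{KO}, and goes back to Babillot \cite{Bab} in negative curvature.

\section{Background}\label{sec:background}

Our conventions agree with those of \cite{CZZZ}, and every result quoted in this section is also an input to the proof given there.

The group $\Gsf$ is connected and semisimple, with finite center and without compact factors. Fix a Cartan decomposition $\Gsf=\Ksf\exp(\mfa^+)\Ksf$, where $\mfa^+$ is a closed Weyl chamber in a Cartan subspace $\mfa$. Write $\Sigma^+$ and $\Delta$ for the positive and the simple restricted roots, $\mathfrak g_\beta$ for the root spaces, and $\omega_\alpha$ for the fundamental weights. Let $k_0\in\Ksf$ represent the longest element of the Weyl group, and let $\iota:=-\Ad(k_0)|_{\mfa}$ be the opposition involution.

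We fix a non-empty $\theta\subset\Delta$ that is invariant under $\alpha\mapsto\alpha\circ\iota$. (This costs nothing in Theorem~\ref{thm:counting}, where $\theta$ may be replaced by its union with its opposite.)

\subsection{Flag manifolds}
Let $\Psf_\theta$ be the standard parabolic subgroup of type $\theta$, and set
\[
\Fc_\theta:=\Gsf/\Psf_\theta,\qquad o^+:=\Psf_\theta,\qquad o^-:=k_0\Psf_\theta.
\]
Both $o^+$ and $o^-$ are fixed by $\exp(\mfa)$. The $\Gsf$-orbit $\Fc_\theta^{(2)}$ of $(o^-,o^+)$ is open in $\Fc_\theta^2$, and its elements are the \emph{transverse} pairs. Let
\[
\mathfrak u^-:=\bigoplus_{\beta\in\Sigma^+\smallsetminus\operatorname{Span}(\Delta\smallsetminus\theta)}\mathfrak g_{-\beta}.
\]
The map $X\mapsto e^Xo^+$ is a homeomorphism from $\mathfrak u^-$ onto the set of flags transverse to $o^-$, which is the open Bruhat cell. We fix a Riemannian distance $\dist$ on $\Fc_\theta$.

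\subsection{Lie group decompositions and the Gromov product}
Let $\mfa_\theta:=\bigcap_{\alpha\in\Delta\smallsetminus\theta}\ker\alpha$, and let $p_\theta\colon\mfa\to\mfa_\theta$ be the projection that preserves $\omega_\alpha$ for each $\alpha\in\theta$. It commutes with $\iota$.

For each $g\in\Gsf$, choose an expression $g=ke^{\kappa(g)}\ell$ with $k,\ell\in\Ksf$ and $\kappa(g)\in\mfa^+$, and put
\[
\kappa_\theta(g):=p_\theta(\kappa(g)),\qquad U_\theta(g):=ko^+.
\]
We have $\kappa(g^{-1})=\iota\kappa(g)$. When $\alpha(\kappa(g))>0$ for every $\alpha\in\theta$, the flags $U_\theta(g^{\pm1})$ are independent of all choices, and $U_\theta(g^{-1})=\ell^{-1}o^-$.

Let $\mathsf N:=\exp\big(\bigoplus_{\beta\in\Sigma^+}\mathfrak g_\beta\big)$. The \emph{$\theta$-Iwasawa cocycle} is given by
\[
B_\theta(g,ko^+):=p_\theta(H)\qquad\text{when }k\in\Ksf,\ H\in\mfa\text{ and }gk\in\Ksf e^H\mathsf N.
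\]
It is well defined and continuous, vanishes for $g\in\Ksf$, and satisfies $B_\theta(gh,x)=B_\theta(g,hx)+B_\theta(h,x)$ \cite[Lem.\ 6.1 and 6.2]{Quint}.

The \emph{Gromov product} is the continuous map $G_\theta\colon\Fc_\theta^{(2)}\to\mfa_\theta$ determined by $G_\theta(o^-,o^+)=0$ and
\begin{equation}\label{eq:gromov}
G_\theta(gx,gy)-G_\theta(x,y)=\iota B_\theta(g,x)+B_\theta(g,y);
\end{equation}
see \cite[Lem.\ 7.9]{Sam}, where the opposite sign is used.

\subsection{Transverse and relatively Anosov subgroups}
Let $\Gamma\subset\Gsf$ be a subgroup such that $\min_{\alpha\in\theta}\alpha(\kappa(\gamma_n))\to\infty$ along every sequence of distinct elements of $\Gamma$. The limits of the flags $U_\theta(\gamma_n)$ along such sequences form a compact $\Gamma$-invariant set $\Lambda$, the \emph{limit set}. The group is \emph{non-elementary} if $\Lambda$ is infinite, and \emph{$\Psf_\theta$-transverse} if the set $\Lambda^{(2)}$ of pairs of distinct points of $\Lambda$ lies in $\Fc_\theta^{(2)}$.

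A transverse group acts on $\Lambda$ as a convergence group. It is \emph{relatively $\Psf_\theta$-Anosov} when each point of $\Lambda$ is conical or bounded parabolic. This condition will be used only through Theorem~\ref{thm:finite}.

\subsection{Patterson--Sullivan measures}
Let $\Gamma$ be $\Psf_\theta$-transverse, let $\phi\in\mfa_\theta^*$, and let $\bar\phi:=\phi\circ\iota$. We abbreviate
\[
\norm\gamma_\phi:=\phi(\kappa_\theta(\gamma)),\qquad \sigma:=\phi\circ B_\theta,\qquad\bar\sigma:=\bar\phi\circ B_\theta,\qquad G:=\phi\circ G_\theta.
\]
The \emph{critical exponent} $\delta$ is the infimum of those $s>0$ for which $\sum_{\gamma\in\Gamma}e^{-s\norm\gamma_\phi}$ converges. The pair $(\Gamma,\phi)$ is \emph{of divergence type} if $\delta$ is finite and the series diverges at $s=\delta$. Assume this from now on. Since the series converges for some $s>0$,
\begin{equation}\label{eq:proper}
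\norm{\gamma_n}_\phi\to+\infty\quad\text{for every sequence of distinct elements }\gamma_n\in\Gamma.
\end{equation}
By the Hopf--Tsuji--Sullivan dichotomy of \cite{CZZ3} (see Theorem 1.4 there), there are unique probability measures $\mu$ and $\bar\mu$ on $\Lambda$ with
\begin{equation}\label{eq:PS}
\frac{d\gamma_*\mu}{d\mu}=e^{-\delta\sigma(\gamma^{-1},\cdot)}\quad\text{and}\quad\frac{d\gamma_*\bar\mu}{d\bar\mu}=e^{-\delta\bar\sigma(\gamma^{-1},\cdot)}\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
and neither has an atom.

\subsection{BMS measures}
The space $\widetilde\Usf:=\Lambda^{(2)}\times\Rb$ carries a flow and a commuting action of $\Gamma$,
\[
\psi_t(x,y,s):=(x,y,s+t),\qquad\gamma(x,y,s):=(\gamma x,\gamma y,s+\sigma(\gamma,y)).
\]
Both preserve the measure
\[
d\widetilde m(x,y,s):=e^{\delta G(x,y)}\,d\bar\mu(x)\,d\mu(y)\,ds,
\]
and the action is properly discontinuous \cite[Thm.\ 9.2]{KOW}. For a Borel function $F\ge0$ on $\widetilde\Usf$, define $\widehat F$ on $\Usf:=\Gamma\backslash\widetilde\Usf$ by $\widehat F(\Gamma v):=\sum_{\gamma\in\Gamma}F(\gamma v)$. The \emph{BMS measure} is the quotient measure $m$ on $\Usf$, characterized by
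\begin{equation}\label{eq:quotient}
\int\widehat F\,dm=\int F\,d\widetilde m.
\end{equation}

\begin{theorem}[{\cite[Thm.\ 1.1]{CZZ4}; \cite[Thm.\ 1.1]{KO}, \cite{BCZZ}}]\label{thm:finite}
If $\Gamma$ is relatively $\Psf_\theta$-Anosov and the critical exponent of $\phi\in\mfa_\theta^*$ is finite, then $(\Gamma,\phi)$ is of divergence type and $\norm m<\infty$.
\end{theorem}

\begin{theorem}[{\cite[Thm.\ 1.3 and Prop.\ 10.4]{BCZZ}, \cite[Thm.\ 4.1]{KO}}]\label{thm:mixing}
If $\Gamma$ is $\Psf_\theta$-transverse, $(\Gamma,\phi)$ is of divergence type and $\norm m<\infty$, then for all $h_1,h_2\in L^2(m)$,
\[
\lim_{|t|\to\infty}\int h_1\cdot(h_2\circ\psi_t)\,dm=\frac1{\norm m}\int h_1\,dm\int h_2\,dm.
\]
\end{theorem}

\section{The proof of Theorem \ref{thm:equi}}

In view of Theorem~\ref{thm:finite}, the results of the introduction are special cases of the next statement, which is \cite[Thm.\ 3.1]{CZZZ}.

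\begin{theorem}\label{thm:general}
Let $\Gamma\subset\Gsf$ be $\Psf_\theta$-transverse, and let $\phi\in\mfa_\theta^*$ be such that $(\Gamma,\phi)$ is of divergence type and $\norm m<\infty$. Define $\nu_R$ by \eqref{eq:nu}. Then every continuous $f\colon\Fc_\theta^2\to\Rb$ satisfies
\[
\lim_{R\to\infty}\int f\,d\nu_R=\frac1{\norm m}\int f\,d(\bar\mu\otimes\mu).
\]
Consequently $\#\{\gamma\in\Gamma:\norm\gamma_\phi\le R\}\sim e^{\delta R}/(\delta\norm m)$.
\end{theorem}

We keep these hypotheses for the rest of the paper. After an elementary lemma about $\Gsf$, the proof has two steps. Proposition~\ref{prop:mixing} obtains from mixing the growth of an averaged counting function. Proposition~\ref{prop:single} shows that the averaging has asymptotically no effect on individual terms.

\subsection{Cartan projections, the Iwasawa cocycle, and the Gromov product}
The following facts are standard (compare \cite[App.\ A]{CZZ3} and \cite[Sec.\ 6]{Quint}). We include a proof.

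\begin{lemma}\label{lem:limit}
Let $(g_n)$ be a sequence in $\Gsf$ with $\min_{\alpha\in\theta}\alpha(\kappa(g_n))\to\infty$, $U_\theta(g_n^{-1})\to a$ and $U_\theta(g_n)\to b$. If $y_n\to y$ in $\Fc_\theta$ and $y$ is transverse to $a$, then
\[
g_ny_n\to b\qquad\text{and}\qquad\kappa_\theta(g_n)-B_\theta(g_n,y_n)\to G_\theta(a,y).
\]
\end{lemma}

\begin{proof}
Write $g_n=k_ne^{H_n}\ell_n$ with $H_n=\kappa(g_n)$. By compactness it is enough to treat the case where $k_n\to k$ and $\ell_n\to\ell$. Then $b=ko^+$ and $a_n:=\ell_n^{-1}o^-\to a$.

Since $\ell y$ is transverse to $\ell a=o^-$, for large $n$ we have $\ell_ny_n=e^{X_n}o^+$ with $(X_n)$ bounded in $\mathfrak u^-$. The hypothesis on the roots gives $\Ad(e^{H_n})X_n\to0$, so
\[
g_ny_n=k_n\exp\big(\Ad(e^{H_n})X_n\big)o^+\to ko^+=b.
\]
Next, $g_n\ell_n^{-1}k_0=k_nk_0e^{-\iota H_n}$. Hence $g_na_n=k_no^-$ and $\iota B_\theta(g_n,a_n)=-\kappa_\theta(g_n)$. By \eqref{eq:gromov},
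\begin{align*}
\kappa_\theta(g_n)-B_\theta(g_n,y_n)&=G_\theta(a_n,y_n)-G_\theta(g_na_n,g_ny_n)\\
&\to G_\theta(a,y)-G_\theta(ko^-,ko^+),
\end{align*}
and $G_\theta(ko^-,ko^+)=G_\theta(o^-,o^+)=0$.
\end{proof}

Every sequence of distinct elements of $\Gamma$ has a subsequence $(\gamma_n)$ to which the lemma applies, with $a,b\in\Lambda$. By transversality, any $y\in\Lambda\smallsetminus\{a\}$ is then allowed. Since $\mu$ has no atoms, it follows that $(\gamma_n)_*\mu\to\Dc_b\ne\mu$. Thus $\mu$ is not $\Gamma$-invariant, and so $\delta>0$ by \eqref{eq:PS}.

\subsection{The mixing step}
Fix continuous functions $f_1,f_2\colon\Fc_\theta\to(0,\infty)$ and set
\[
c:=\frac1{\norm m}\int f_1\,d\bar\mu\int f_2\,d\mu.
\]
We first express $f_1$ and $f_2$ as marginals of functions on $\Lambda^2$ that vanish near the diagonal. Choose $\rho>0$ so that the supports of $\mu$ and $\bar\mu$ both have diameter greater than $2\rho$. Let $\chi(x,y):=\max\{0,\dist(x,y)-\rho\}$, and for $x,y\in\Lambda$ put
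\[
A_1(x,y):=\frac{f_1(x)\chi(x,y)}{\int\chi(x,z)\,d\mu(z)},\qquad A_2(x,y):=\frac{f_2(y)\chi(x,y)}{\int\chi(z,y)\,d\bar\mu(z)}.
\]
The denominators are positive by the choice of $\rho$. So $A_1$ and $A_2$ are continuous and non-negative, and they vanish outside the compact set
\[
K:=\{(x,y)\in\Lambda^2:\dist(x,y)\ge\rho\}\subset\Lambda^{(2)}.
\]
By construction, for all $a,b\in\Lambda$,
\begin{equation}\label{eq:marginals}
\int A_1(a,y)\,d\mu(y)=f_1(a),\qquad\int A_2(x,b)\,d\bar\mu(x)=f_2(b).
\end{equation}

To each $\gamma\in\Gamma$ and $(x,y)\in\Lambda^2$ we attach a weight
\[
W_\gamma(x,y):=A_1(\gamma^{-1}x,y)\,A_2(x,\gamma y)
\]
and, if $x\neq\gamma y$, a length
\begin{equation}\label{eq:L}
L_\gamma(x,y):=G(\gamma^{-1}x,y)+\sigma(\gamma,y)=G(x,\gamma y)+\bar\sigma(\gamma^{-1},x).
\end{equation}
The two expressions agree by \eqref{eq:gromov}, because $\bar\sigma(\gamma^{-1},x)=-\bar\sigma(\gamma,\gamma^{-1}x)$. Note that $L_\gamma$ is defined wherever $W_\gamma>0$. The averaged counting function is
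\[
M(R):=\sum_{\gamma\in\Gamma}\int_{\{L_\gamma\le R\}}W_\gamma\,d(\bar\mu\otimes\mu).
\]

\begin{proposition}\label{prop:mixing}
$M(R)$ is finite for every $R$, and $\delta e^{-\delta R}M(R)\to c$ as $R\to+\infty$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and define two functions on $\widetilde\Usf$:
\begin{align*}
F_1(x,y,s)&:=\tfrac1\epsilon\,A_1(x,y)\,e^{-\delta s}\,\one_{[0,\epsilon]}\big(s-G(x,y)\big),\\
F_2(x,y,s)&:=\delta\,A_2(x,y)\,e^{\delta(s-G(x,y))}\,\one_{(-\infty,0]}(s).
\end{align*}
By \eqref{eq:marginals},
\[
\int F_1\,d\widetilde m=\frac{1-e^{-\delta\epsilon}}{\delta\epsilon}\int f_1\,d\bar\mu,\qquad\int F_2\,d\widetilde m=\int f_2\,d\mu.
\]
The functions $F_1$ and $F_0:=F_2\one_{\{s>-1\}}$ are bounded and compactly supported, so $\widehat F_1$ and $\widehat F_0$ are bounded by proper discontinuity. Then $\widehat F_2=\sum_{j\ge0}e^{-\delta j}\widehat F_0\circ\psi_j$ is bounded too. Hence the correlation
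\[
I(R):=\int\widehat F_1\cdot(\widehat F_2\circ\psi_{-R})\,dm
\]
is finite, and by Theorem~\ref{thm:mixing} it tends to $c_\epsilon:=c\,(1-e^{-\delta\epsilon})/(\delta\epsilon)$ as $R\to+\infty$.

On the other hand, \eqref{eq:quotient} gives
\[
I(R)=\sum_{\gamma\in\Gamma}\int F_1(v)\,F_2(\psi_{-R}\gamma v)\,d\widetilde m(v).
\]
In the term indexed by $\gamma$, substitute $v=(\gamma^{-1}x,\,y,\,G(\gamma^{-1}x,y)+r)$, so that $\gamma v=(x,\,\gamma y,\,L_\gamma(x,y)+r)$. By \eqref{eq:PS} and \eqref{eq:L},
\begin{align*}
d\widetilde m(v)&=e^{\delta G(\gamma^{-1}x,y)}\,e^{-\delta\bar\sigma(\gamma^{-1},x)}\,d\bar\mu(x)\,d\mu(y)\,dr,\\
F_1(v)&=\tfrac1\epsilon\,A_1(\gamma^{-1}x,y)\,e^{-\delta G(\gamma^{-1}x,y)}\,e^{-\delta r}\,\one_{[0,\epsilon]}(r),\\
F_2(\psi_{-R}\gamma v)&=\delta\,A_2(x,\gamma y)\,e^{\delta\bar\sigma(\gamma^{-1},x)}\,e^{\delta r}\,e^{-\delta R}\,\one_{\{L_\gamma(x,y)\le R-r\}}.
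\end{align*}
When these three lines are multiplied, every exponential cancels except $e^{-\delta R}$. Summing over $\gamma$, we obtain the identity
\[
I(R)=\delta e^{-\delta R}\cdot\frac1\epsilon\int_0^\epsilon M(R-r)\,dr.
\]
Since $M$ is non-decreasing, it follows that
\[
I(R)\le\delta e^{-\delta R}M(R)\le e^{\delta\epsilon}I(R+\epsilon).
\]
So $M$ is finite, and every limit point of $\delta e^{-\delta R}M(R)$ as $R\to+\infty$ lies in $[c_\epsilon,e^{\delta\epsilon}c_\epsilon]$. Now let $\epsilon\to0$.
\end{proof}

\subsection{The contribution of a single element}
For $\gamma\in\Gamma$, let
\[
E_\gamma:=\{(x,y)\in\Lambda^2:W_\gamma(x,y)>0\text{ and }L_\gamma(x,y)>0\},\qquad w_\gamma:=\int_{E_\gamma}W_\gamma\,d(\bar\mu\otimes\mu).
\]

\begin{proposition}\label{prop:single}
Given $\epsilon>0$, all but finitely many $\gamma\in\Gamma$ satisfy:
\begin{enumerate}
\item $\big|L_\gamma(x,y)-\norm\gamma_\phi\big|\le\epsilon$ for all $(x,y)\in E_\gamma$;
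\item $e^{-\epsilon}w_\gamma\le f_1(U_\theta(\gamma^{-1}))\,f_2(U_\theta(\gamma))\le e^\epsilon w_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise one of the two assertions fails along a sequence $(\gamma_n)$ of distinct elements. We may assume that $U_\theta(\gamma_n^{-1})\to a$ and $U_\theta(\gamma_n)\to b$, where $a,b\in\Lambda$.

Suppose that (1) fails at the points $(x_n,y_n)\in E_{\gamma_n}$, and put $z_n:=\gamma_n^{-1}x_n$. The pairs $(z_n,y_n)$ and $(x_n,\gamma_ny_n)$ lie in $K$, where $G$ is bounded, and we may assume that $(z_n,y_n)\to(z,y)\in K$. If $z\ne a$, then \eqref{eq:L}, Lemma~\ref{lem:limit} and \eqref{eq:proper} give
\[
L_{\gamma_n}(x_n,y_n)=G(x_n,\gamma_ny_n)-\bar\sigma(\gamma_n,z_n)=-\norm{\gamma_n^{-1}}_\phi+O(1)\to-\infty,
\]
which the definition of $E_{\gamma_n}$ forbids. So $z=a$, and therefore $y\ne a$. Now Lemma~\ref{lem:limit} gives
\[
L_{\gamma_n}(x_n,y_n)-\norm{\gamma_n}_\phi=G(z_n,y_n)-\big(\norm{\gamma_n}_\phi-\sigma(\gamma_n,y_n)\big)\to G(a,y)-G(a,y)=0,
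\]
a contradiction.

Suppose instead that (2) fails. The measures have no atoms, so $\bar\mu\otimes\mu$-almost every $(x,y)\in\Lambda^2$ has $x\ne b$ and $y\ne a$. For such a pair, apply Lemma~\ref{lem:limit} to $(\gamma_n^{-1})$ and to $(\gamma_n)$. We get $\gamma_n^{-1}x\to a$, $\gamma_ny\to b$, and
\[
L_{\gamma_n}(x,y)=G(\gamma_n^{-1}x,y)+\sigma(\gamma_n,y)=\norm{\gamma_n}_\phi+o(1)\to+\infty.
\]
Thus the uniformly bounded functions $\one_{E_{\gamma_n}}W_{\gamma_n}$ converge almost everywhere to $A_1(a,y)A_2(x,b)$. By dominated convergence and \eqref{eq:marginals},
\[
w_{\gamma_n}\to\int A_1(a,y)\,d\mu(y)\int A_2(x,b)\,d\bar\mu(x)=f_1(a)f_2(b)>0.
\]
Since $f_1(U_\theta(\gamma_n^{-1}))f_2(U_\theta(\gamma_n))$ has the same limit, (2) holds for large $n$. This is again a contradiction.
\end{proof}

\begin{remark}
The proof allows $a=b$: the flag $a$ is paired only with $y$, and $b$ only with $x$. This is the reason that no estimate near the diagonal is needed.
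\end{remark}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
First let $f(x,y)=f_1(x)f_2(y)$, with $f_1,f_2$ positive and continuous as above. Then $\int f\,d\nu_R=\delta e^{-\delta R}N(R)$, where
\[
N(R):=\sum_{\norm\gamma_\phi\le R}f_1(U_\theta(\gamma^{-1}))\,f_2(U_\theta(\gamma)).
\]
Fix $\epsilon>0$, and let $S\subset\Gamma$ be the finite set of exceptions in Proposition~\ref{prop:single}. For $\gamma\notin S$ and $R\ge\epsilon$, part (1) of that proposition gives
\[
\int_{\{0<L_\gamma\le R-\epsilon\}}W_\gamma\,d(\bar\mu\otimes\mu)\le w_\gamma\one_{\{\norm\gamma_\phi\le R\}}\le\int_{\{0<L_\gamma\le R+\epsilon\}}W_\gamma\,d(\bar\mu\otimes\mu).
\]
Summed over all of $\Gamma$, the outer terms equal $M(R\mp\epsilon)-M(0)$. Moreover $M(0)$ is finite, and the elements of $S$ contribute an amount bounded independently of $R$ to each of these sums and to $N(R)$. So by part (2) there is a constant $C_\epsilon$ such that, for all $R\ge\epsilon$,
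\[
e^{-\epsilon}M(R-\epsilon)-C_\epsilon\le N(R)\le e^\epsilon M(R+\epsilon)+C_\epsilon.
\]
Multiplying by $\delta e^{-\delta R}$ and using Proposition~\ref{prop:mixing}, we find
\[
e^{-(1+\delta)\epsilon}c\le\liminf_{R\to\infty}\int f\,d\nu_R\le\limsup_{R\to\infty}\int f\,d\nu_R\le e^{(1+\delta)\epsilon}c.
\]
Letting $\epsilon\to0$ proves the theorem for this $f$.

The case $f\equiv1$ is the counting statement, and it shows that the total mass of $\nu_R$ stays bounded as $R\to\infty$. By the Stone--Weierstrass theorem, products of positive continuous functions span a uniformly dense subspace of $C(\Fc_\theta^2)$. The convergence therefore extends to every continuous $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718.

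\bibitem{CZZZ} R. Canary, T. Zhang, F. Zhu and A. Zimmer, \emph{Orbital counting for relatively Anosov groups}, arXiv preprint, July 2026.

\bibitem{CZZ3} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for transverse subgroups}, J. Mod. Dyn. \textbf{20} (2024); arXiv:2304.11515.

\bibitem{CZZ4} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for relatively Anosov groups}, Math. Ann. \textbf{392} (2025).

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting for transverse subgroups} (also listed as \emph{Cartan projections and the geometry of counting in higher rank}), arXiv:2611.20668.

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{KL} M. Kapovich and B. Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, Groups Geom. Dyn. \textbf{17} (2023), 1005--1071.

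\bibitem{KO} D. M. Kim and H. Oh, \emph{Relatively Anosov groups: finiteness, measure of maximal entropy, and reparameterization}, arXiv:2404.09745.

\bibitem{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Link} G. Link, \emph{Equidistribution and counting of orbit points for discrete rank one isometry groups of Hadamard spaces}, arXiv:1808.03223.

\bibitem{Mar} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 900--938.

\bibitem{Quint} J.-F. Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. \textbf{12} (2002), 776--809.

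\bibitem{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. \textbf{95} (2003).

\bibitem{Sam} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. \textbf{89} (2014), 443--488.

\end{thebibliography}

\end{document}
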